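\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Short Simple Geodesic Loops by Parity]{Short Simple Geodesic Loops via a Parity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I. Beach proved that every point of an analytic Riemannian 2-sphere of diameter $d$ is the base point of two simple geodesic loops, of lengths at most $8d$ and $14d$. We give a short proof that works for every smooth metric and yields the bounds $4d+\epsilon$ and $12d+\epsilon$. It needs no shortening process that keeps curves simple. Curves are shortened by Birkhoff's method, and the self-intersections that appear are removed by a count modulo 2.
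\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a point of a Riemannian 2-sphere $M$ of diameter $d$. By a geodesic loop at $p$ we mean a non-constant geodesic segment with both ends at $p$. It is simple if it has no other self-intersection. J.-P. Serre \cite{serre} showed that $p$ carries infinitely many geodesic loops, and R. Rotman \cite{rotman} showed that one of them has length at most $4d$. A. Nabutovsky and Rotman \cite{NR} found $k$ loops of length at most $20kd$, a bound that H. Y. Cheng \cite{cheng} lowered to $6kd$. These results do not say whether the loops are simple. The Lusternik--Schnirelmann theorem does provide three simple closed geodesics, and Y. Liokumovich, Nabutovsky and Rotman \cite{LNR} bounded their lengths by $20d$, but these curves need not pass through $p$.

I. Beach \cite{beach} obtained simplicity and a prescribed base point together. She proved that if $M$ is analytic, then there are two simple geodesic loops at $p$ with lengths at most $8d$ and $14d$. We give a short proof of the following statement, which contains hers.

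\begin{theorem}\label{theorem:main}
Let $M$ be a smooth Riemannian 2-sphere of diameter $d$, let $p\in M$ and let $\epsilon>0$. Then $p$ is the base point of two simple geodesic loops with different images, one of length at most $4d+\epsilon$ and one of length at most $12d+\epsilon$.
\end{theorem}

\noindent
Most of the work in \cite{beach} goes into keeping curves simple. The disk flow of J. Hass and P. Scott \cite{HS} is adapted to a base point, its discontinuities on two-parameter families are repaired, and a monotone slicing of $M$ is built from the cut locus. The last two steps use analyticity. We need none of these steps, because we allow our curves to cross themselves.

The idea we start from is due to G. R. Chambers and Liokumovich \cite{CL1,CL2}. They cut a curve at its crossings, reconnect it in all the ways that give a simple curve, and use a parity argument to turn a homotopy into an isotopy. Our observation is that the mod 2 sum of these reconnections, which is a specialization of the Kauffman bracket \cite{kauffman}, depends continuously on the curve. Summing functions over it, as one does with the weighted maps of G. Darbo \cite{darbo}, handles any number of parameters at once. The remaining tools are classical. They are Birkhoff's shortening \cite{birkhoff}, the cohomological index, and the coning of a fine triangulation by minimizing geodesics as in \cite{gromov,rotman}. As in \cite{LNR,beach}, the two-parameter family is made of pairs of curves from a one-parameter family.

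In Section \ref{sec:opening} we open $M$ at $p$ into a disk, so that no curve can slide across the base point. Loops at $p$ then become chords orthogonal to the boundary (Lemma \ref{lemma:chords}). Short simple chords of convex disks are also the subject of \cite{beach2}, whose results we do not use. In Section \ref{sec:redrawing} we show that the index of the space of all short curves is no larger than that of the simple ones (Theorem \ref{theorem:index}). In Section \ref{sec:sweepouts} we construct a short sweepout (Lemma \ref{lemma:sweepout}), and in Section \ref{sec:counting} we compare two estimates of the index to prove Theorem \ref{theorem:main}.

\section{Results}

\subsection{Opening the Sphere}\label{sec:opening}

We fix an orientation of $M$. Geodesics that differ only in parameterization or direction are counted once. The reverse of a path $\beta$ is written $-\beta$, and concatenation is written $*$.

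Replace $p$ by the circle of unit vectors at $p$. This produces a closed disk $\Delta$, which we identify with the unit disk in $\bR^2$, and a projection $\Delta\to M$ that collapses $\partial\Delta$ to $p$. Geodesic polar coordinates give a collar $0\leq\rho\leq\rho_0$ of $\partial\Delta$, on which the pulled-back metric is $g_0=d\rho^2+J(\rho,\theta)^2d\theta^2$. We take $\rho_0$ below the injectivity radius and so small that $0<\partial_\rho J\leq2$.

The metric $g_0$ degenerates on $\partial\Delta$, so we approximate it. For small $r>0$ choose a smooth function $h_r$ with $0\leq h_r'\leq1$ that equals $r$ near $0$ and satisfies $h_r(\rho)=\rho$ for $\rho\geq2r$. Let $g_r$ be the metric obtained by replacing $J$ with $J_r=J(h_r(\rho),\theta)$. Then $g_r\geq g_0$, and $g_r\to g_0$ uniformly as $r\to0$. The radial lines are geodesics of $g_r$. Since $g_r$ is a product near the boundary, $\partial\Delta$ is also a geodesic, and nearby points of $\Delta$ are joined by a unique minimizing geodesic in $\Delta$.

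An \emph{arc} is a Lipschitz map $\beta:[0,1]\to\Delta$ with both ends on $\partial\Delta$. It is \emph{simple} if it is injective. An arc projects to a closed curve in $M$, whose length we denote by $L(\beta)$. Its length and Lipschitz constant for $g_r$ satisfy $L(\beta)\leq L_r(\beta)\leq\Lip_r(\beta)$. A \emph{chord} is a non-constant geodesic arc of $g_r$ that is orthogonal to $\partial\Delta$ at both ends. It meets $\partial\Delta$ nowhere else.

We will use the following remark. \emph{If a chord, or a geodesic loop meeting $p$ only at its ends, is a uniform limit of simple curves, then it is simple.} Indeed, a transverse self-intersection would persist in the approximating curves. A tangential one would force the geodesic either to retrace itself, which is impossible, or to be periodic and so return to its starting point too early.

The first lemma plays the role of Lemmas 6 and 7 of \cite{beach}.

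\begin{lemma}\label{lemma:chords}
Suppose $M$ has at most one simple geodesic loop at $p$ of length at most $\Lambda$, and call it $\gamma$ if it exists. Then for all small $r$, every simple chord with $L_r\leq\Lambda$ projects to $\pm\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are $r_j\to0$ and simple chords $c_j$ of $g_{r_j}$, of length at most $\Lambda$, that are not geodesics of $M$. Parameterize them by arc length. A subsequence converges uniformly in $M$ to a closed curve $c$, and the convergence is smooth wherever $c\neq p$. Each excursion of $c$ away from $p$ is therefore a geodesic loop, and it is simple by the remark. Since $c_j$ begins and ends with radial segments of length $\rho_0$, there is at least one excursion. So $\gamma$ exists and, apart from pauses at $p$, the curve $c$ consists of $k\geq1$ copies of $\pm\gamma$.

If $k=1$, then for large $j$ only the radial end segments of $c_j$ meet $\{\rho\leq2r_j\}$, and $c_j$ is a geodesic of $M$. Hence $k\geq2$. Remove from $M$ one point on each side of $\gamma$. The simple closed curve $c_j$ winds at most once around the resulting annulus, so both signs occur among the $k$ copies. Read cyclically, $c$ thus contains a junction $-\gamma*\gamma$ and a junction $\gamma*-\gamma$. At each of these, $c$ arrives at $p$ along a ray and leaves along the same ray. The two rays are the two ends of $\gamma$, so they are different. We reach a contradiction by showing that both end segments of $c_j$ converge to the ray of any such junction.

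This is clear if the junction is the one between the end of $c$ and its start. Otherwise, consider the corresponding passage of $c_j$ through the collar, from $\rho\approx\rho_0/2$ back to $\rho\approx\rho_0/2$. Along it $\dot\rho$ goes from nearly $-1$ to nearly $1$. It is not radial, so $\dot\theta$ never vanishes. The geodesic equation gives
\[
\ddot\rho=J_{r_j}\,\partial_\rho J_{r_j}\,\dot\theta^2\leq2|\dot\theta|,
\]
so $\theta$ changes by at least $1-o(1)$. It changes by less than $2\pi$, because the passage avoids the end segments of $c_j$, which cross the whole collar. Since the passage enters and leaves near the same ray, the change must tend to $2\pi$. The end segments lie in the remaining sector, and this sector shrinks to the ray.
\end{proof}

\begin{definition}[Marked Arcs]
The mod 2 winding number of an arc $\beta$ divides $M\setminus\beta$ into two sets, called the fillings of $\beta$. A marked arc is a pair $(\beta,D)$ in which $D$ is a filling of $\beta$. We set $\iota(\beta,D)=(-\beta,D^c)$, where $D^c$ is the other filling.
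\end{definition}

\noindent
We ignore null sets and write $D+D'$ for the symmetric difference, whose area is the distance between $D$ and $D'$. Arcs carry the uniform topology. A small perturbation changes winding numbers only near the arc, so marked arcs form a double cover of the space of arcs. In particular a filling can be carried along any homotopy. We usually omit the filling from the notation.

For fixed $r$, let $\Omega^a$ be the space of marked arcs with $\Lip_r\leq a$, in which the constant arcs are collapsed to two points according to whether their filling is $\emptyset$ or $M$. It is compact and metrizable, and $\iota$ acts freely on it. Let $\Sigma^a\subset\Omega^a$ be the closed subset of uniform limits of simple arcs. Equivariance always refers to $\iota$.

\begin{lemma}[Birkhoff]\label{lemma:birkhoff}
For each $b>0$ there is a continuous equivariant map $\Psi:\Omega^b\to\Omega^b$ with the following properties.
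\begin{enumerate}
\item $\Lip_r(\Psi\beta)=L_r(\Psi\beta)\leq L_r(\beta)$, and $L_r(\Psi\beta)$ is continuous in $\beta$.
\item $\beta$ is homotopic to $\Psi\beta$ through arcs with $\Lip_r\leq\Lip_r(\beta)$.
\item If $L_r(\Psi\beta)\geq\Lip_r(\beta)$, then $\beta$ is a constant or a chord.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $n$ and cut $[0,1]$ at the even multiples of $1/(2n)$. On each inner interval, replace $\beta$ by the minimizing geodesic with the same ends. On each of the two outer intervals, replace it by the radial segment joining the inner end to $\partial\Delta$. Repeat with the odd multiples of $1/(2n)$, and then reparameterize the whole arc to have constant speed. The vertices of the resulting polygon $\Psi\beta$ depend continuously on $\beta$, which gives (1). Performing each step gradually, and symmetrically under $t\mapsto1-t$, gives (2) and carries the filling along. In case (3), $\beta$ has constant speed and neither round of replacements shortens it, so neither changes it. Thus $\beta$ is geodesic on overlapping intervals and radial at both ends.
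\end{proof}

\subsection{Redrawing Families}\label{sec:redrawing}

The map $\Psi$ may create self-intersections. We now explain how to remove them, beginning with the local count.

A \emph{tangle} in a disk is a finite set of immersed strands, with distinct endpoints on the boundary, whose only multiple points are transverse double points in the interior. A \emph{smoothing} resolves each double point in one of the two possible ways. A smoothing without closed components joins the endpoints in a non-crossing pairing. The \emph{bracket} of the tangle is the formal sum of these pairings, with coefficients in $\bZ_2$, over all smoothings without closed components. The next lemma is the invariance of the Kauffman bracket \cite{kauffman} at $A=1$ modulo 2. It is also the parity that underlies \cite{CL1}.

\begin{lemma}\label{lemma:bracket}
The bracket of a tangle depends only on the pairing $\mu$ of the endpoints given by its strands. We denote it by $\langle\mu\rangle$.
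\end{lemma}

\begin{proof}
Two tangles with the same pairing are homotopic with fixed endpoints, so they differ by isotopies and the three Reidemeister moves. Of the two smoothings of a curl, one has a closed component and the other removes the curl. For the other moves, write a crossing of the $i$th and $(i+1)$th of several parallel strands as $1+e_i$, where $e_i$ is the smoothing that turns both strands back. Then $e_i^2=0$, $e_1e_2e_1=e_1$ and $e_2e_1e_2=e_2$. Hence, modulo 2, we have $(1+e_1)^2=1$ and
\[
(1+e_1)(1+e_2)(1+e_1)=1+e_1+e_2+e_1e_2+e_2e_1=(1+e_2)(1+e_1)(1+e_2).\qedhere
\]
\end{proof}

Call an arc $c=(c_1,c_2)$ \emph{tame} if it meets $\partial\Delta$ only at its ends and $c_1,c_2$ are polynomials of coprime degrees $m_1,m_2\geq2$. The two polynomials $(c_i(s)-c_i(t))/(s-t)$ then have coprime leading forms, so by B\'ezout's theorem they have at most $(m_1-1)(m_2-1)$ common zeros. These zeros record the multiple points and the singular points of $c$. Taking those points and $p$ as vertices, we regard $c$ as a finite graph in $M$ with each edge traversed once.

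Around the vertices $y$ choose small disjoint disks $B_y$, with $B_p$ a thin collar. The curve $c$ meets $B_y$ in strands that pass through $y$, are otherwise disjoint, and cross $\partial B_y$ transversely. These strands define a pairing $\mu_y$ of $c\cap\partial B_y$. There is only one strand in $B_p$.

\begin{definition}[Redrawings]
Let $(c,D)$ be a tame marked arc. Choose a non-crossing pairing $\pi_y$ at each vertex, in such a way that the edges join up into a single closed curve. Traverse this curve from $p$, keeping $D$ on the left and running through each edge at its original speed. The resulting arc, marked by $D$, is a redrawing of $c$. Its weight is the product over $y$ of the coefficient of $\pi_y$ in $\langle\mu_y\rangle$. We write $T(c)$ for the set of redrawings of weight 1, and we put $T(c)=\{c\}$ if $c$ is constant.
\end{definition}

\noindent
The term is taken from \cite{CL1}. The direction of travel is consistent because the sectors at a vertex lie alternately in $D$ and $D^c$. Note that $T(\iota c)=\iota T(c)$.

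A redrawing has the same Lipschitz constant as $c$. It is a uniform limit of smoothly embedded arcs with $\Lip_r\leq\Lip_r(c)+o(1)$. To see this, shrink the disks, replace the strands by straight segments in each round disk $B_y$ and by two radial segments in $B_p$, and round the corners. In particular, $T(c)\subset\Sigma^b$ whenever $c\in\Omega^b$.

\begin{lemma}\label{lemma:continuity}
The set $T(c)$ has an odd number of elements. Moreover, let $G$ be a topological abelian group with $2G=0$ and let $f:\Sigma^b\to G$ be continuous. Then for each $N$ the function
\[
f^T(c)=\sum_{\alpha\in T(c)}f(\alpha)
\]
is continuous on the set of $c\in\Omega^b$ that are constant or tame of degree at most $N$.
\end{lemma}

\begin{proof}
Let $c$ be tame. Replace it in each $B_y$ by any tangle with pairing $\mu_y$, obtaining an immersed closed curve $c'$. By Lemma \ref{lemma:bracket},
\begin{equation}\label{eq:weight}
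\text{weight of }\alpha\;\equiv\;\#\{\text{connected smoothings of }c'\text{ with the pairings of }\alpha\}
\end{equation}
modulo 2. Removing from $M$ a small disk about an ordinary point of $c'$ leaves a tangle with one strand. Its bracket is that of an embedded strand, so $c'$ has an odd number of connected smoothings in all. Thus $|T(c)|$ is odd.

Now let $c_j\to c$ with degrees at most $N$. The number of redrawings of $c_j$ is bounded in terms of $N$. If $c$ is constant, then all of them converge to $c$ in $\Sigma^b$, and $f^T(c_j)\to f(c)$ because $|T(c_j)|$ is odd.

If $c$ is tame, the convergence is smooth. For large $j$, the part of $c_j$ outside the disks $B_y$ consists of disjoint embedded paths, one near each edge of $c$, and its strands in $B_y$ have the pairing $\mu_y$. Each redrawing of $c_j$ induces non-crossing pairings on the circles $\partial B_y$. It therefore determines a redrawing $\alpha$ of $c$, which we call its type. Form $c_j'$ from $c_j$ using much smaller disks about its own vertices. Up to a small isotopy, $c_j'$ is also a valid choice of $c'$. Applying \eqref{eq:weight} to both $c$ and $c_j$, we find that the weight of $\alpha$ is the sum of the weights of the redrawings of $c_j$ of type $\alpha$.

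Those redrawings follow the edges in the same order and direction as $\alpha$. The disks $B_y$, and with them the time spent inside them, can be made arbitrarily small. Hence the redrawings of type $\alpha$ converge to $\alpha$. Since their number is bounded and $2G=0$, it follows that $f^T(c_j)\to f^T(c)$.
\end{proof}

An explicit formula makes all arcs tame at once.

\begin{lemma}\label{lemma:tame}
For any $a,\eta>0$ there is a continuous equivariant map $Q:\Omega^a\to\Omega^{a+\eta}$ whose values are constant or tame arcs of bounded degree. It moves each arc by less than $\eta$ and increases $\Lip_r$ by less than $\eta$. It can be chosen so that a given smoothly embedded arc remains embedded.
\end{lemma}

\begin{proof}
Let $\beta_n(t)=\sum_i\binom ni t^i(1-t)^{n-i}\beta(i/n)$ be the Bernstein polynomial of $\beta$. It lies in $\Delta$, has the same ends as $\beta$, and commutes with reversal. Its derivative at $t$ is an average of the difference quotients $n\big(\beta(\frac{i+1}n)-\beta(\frac in)\big)$, with weights concentrated where $i/n$ is near $t$. Therefore $\beta_n\to\beta$ and $\Lip_r(\beta_n)\leq\Lip_r(\beta)+o(1)$, uniformly on $\Omega^a$. If $\beta$ is smooth, then $\beta_n\to\beta$ in $C^1$. Fix a large $n$.

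Since $\iota$ acts freely on the compact space $\Omega^a$, a partition of unity gives a map $z:\Omega^a\to S^{k-1}\subset\bR^k$, for some $k$, with $z\circ\iota=-z$. Let $m>n+2$ be a power of two and let $\kappa>0$ be small. Writing $u=2t-1$, set
\[
q=\frac1{k+1}\Big(u^{m-2},\ \sum_{i=1}^kz_iu^{m+2i-1}\Big),\qquad\phi=\kappa\diam(\beta)\,t(1-t),
\]
and define $Q\beta=(1-\phi)\beta_n+\phi q$. Carry the filling along the straight-line homotopy from $\beta$. The map $Q$ is equivariant and fixes the constants. If $\beta$ is not constant, then $Q\beta$ lies in the open disk for $0<t<1$, because $|q|<1$. Its first coordinate has degree $m$ and its second has odd degree, so it is tame. The remaining claims hold when $\kappa$ is small enough.
\end{proof}

We now recall the cohomological index \cite{FR}. Let $\iota$ act freely on a compact metrizable space $Y$, and let $\omega\in\check H^1(Y/\iota;\bZ_2)$ be the class of the double cover. Then $\ind Y$ is the least $k$ with $\omega^k=0$, and $\ind\emptyset=0$. It has three standard properties.
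\begin{enumerate}
\item If there is an equivariant map $Y\to Y'$, then $\ind Y\leq\ind Y'$.
\item For closed invariant sets, $\ind(Y\cup Y')\leq\ind Y+\ind Y'$.
\item For the antipodal action, $\ind S^k=k+1$.
\end{enumerate}
We also need a model for cohomology classes. For $k\geq1$, the Eilenberg--MacLane complex $K(\bZ_2,k)$ can be realized as a connected topological abelian group $G_k$ with $2G_k=0$, namely the reduced free $\bZ_2$-module on $S^k$ \cite{DT,mccord}. For compact metrizable $Z$, the group $\check H^k(Z;\bZ_2)$ is naturally the set of homotopy classes of maps $Z\to G_k$ \cite{huber}.

\begin{theorem}\label{theorem:index}
If $a<b$, then $\ind\Omega^a\leq\ind\Sigma^b$.
\end{theorem}

\begin{proof}
Let $k=\ind\Sigma^b$. The class $\omega$ is pulled back from the space of pairs $\{D,D^c\}$ of fillings. So $\omega^k$ is represented by an invariant map $f_0:\Omega^b\to G_k$ that depends only on the filling. On $\Sigma^b$ there is a homotopy $f_s$ of invariant maps from $f_0$ to $f_1=0$. Take $Q:\Omega^a\to\Omega^b$ from Lemma \ref{lemma:tame}. By Lemma \ref{lemma:continuity}, applied to the group of paths in $G_k$, the maps $f_s^T\circ Q$ form a homotopy of invariant maps on $\Omega^a$. It ends at $0$. It starts at $f_0\circ Q$, because $T(c)$ consists of an odd number of arcs with the same filling as $c$. Since $Q$ is equivariant, $f_0\circ Q$ represents $\omega^k$ on $\Omega^a/\iota$, and so this class vanishes.
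\end{proof}

\subsection{Short Sweepouts}\label{sec:sweepouts}

In this section lengths are measured by $L$, so that paths in $\partial\Delta$ have length zero. All homotopies of arcs are required to have uniformly bounded Euclidean Lipschitz constants. Along such a homotopy $L_r\to L$ uniformly as $r\to0$. The \emph{length} of a homotopy is the supremum of $L$ over its arcs, and a \emph{contraction} is a homotopy to a constant arc.

A contraction can always be made to fix the terminal point. We append to each arc a path in $\partial\Delta$ leading back to that point, chosen continuously and straight in the universal cover of $\partial\Delta$, and at the end we shrink this path. Neither lengths nor fillings change.

\begin{definition}[Sweepouts]
A sweepout is a homotopy of marked arcs from a constant with filling $\emptyset$ to a constant with filling $M$.
\end{definition}

\noindent
The arcs of a sweepout need not be simple or disjoint. To build one, we first show that a simple arc can only get stuck on a simple loop.

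\begin{lemma}\label{lemma:descent}
Under the hypothesis of Lemma \ref{lemma:chords}, let $\beta$ be a piecewise geodesic simple arc with $L(\beta)<\lambda\leq\Lambda$. Then there is a homotopy of length less than $\lambda$ from $\beta$ to a constant or to $\pm\gamma$.
\end{lemma}

\begin{proof}
Fix $r$ so small that Lemma \ref{lemma:chords} applies and $L_r(\beta)<\lambda$. After rounding corners and reparameterizing, we may assume that $\beta$ is a smooth embedding with $\Lip_r(\beta)<\lambda$. Let $C$ be the set of arcs joined to $\pm\beta$ by a homotopy with $\sup\Lip_r<\lambda$. Its indicator function $f$, with values in $\bZ_2$, is continuous on $\Omega^a$ for every $a<\lambda$. Indeed, joining corresponding points of two uniformly close arcs by short geodesics increases $\Lip_r$ only slightly.

Let $\ell$ be the infimum of $\Lip_r$ over the smooth embeddings in $C$. We claim that $L_r(\Psi\alpha)\geq\ell$ for every such embedding $\alpha$. If not, apply $Q$ to a marked homotopy from $\alpha$ to $\Psi\alpha$ given by Lemma \ref{lemma:birkhoff}. Choose $Q$ so that the new path stays in some $\Omega^a$ with $a<\lambda$, the arc $Q\alpha$ is embedded and lies in $C$, and $\Lip_r(Q\Psi\alpha)<\ell$. By Lemma \ref{lemma:continuity}, $f^T$ is constant along this path. It equals $1$ at $Q\alpha$, whose only redrawing is $\pm Q\alpha$. So some element of $T(Q\Psi\alpha)$ lies in $C$. The smooth embeddings approximating that element then lie in $C$ and have $\Lip_r<\ell$, which is impossible.

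A limit $\alpha_\infty$ of a minimizing sequence of embeddings therefore lies in $C$ and satisfies $L_r(\Psi\alpha_\infty)\geq\ell\geq\Lip_r(\alpha_\infty)$. By Lemma \ref{lemma:birkhoff} it is a constant or a chord. In the second case it is simple, and hence equal to $\pm\gamma$.
\end{proof}

\begin{lemma}\label{lemma:sweepout}
Suppose the hypothesis of Lemma \ref{lemma:chords} holds with $\Lambda>2d$, and let $\epsilon>0$. Then there is a sweepout of length less than $6d+\epsilon$. If $\gamma$ does not exist, there is one of length less than $4d+\epsilon$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ with $3\delta<\epsilon$ and $2d+\delta\leq\Lambda$. Triangulate $M$ by convex geodesic triangles of diameter less than $\delta$, with $p$ as a vertex, and join $p$ to each vertex by a minimizing geodesic. Two of these geodesics meet only at $p$ unless one contains the other, so they form a tree. They cut the triangles into convex polygons, which we triangulate by diagonals. Every vertex $x$ of the new triangulation lies on the tree, and the path $\tau_x$ in the tree from $p$ to $x$ is minimizing.

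For each edge $xy$ not ending at $p$, consider the arc
\[
\beta_{xy}=\tau_x*xy*-\tau_y,\qquad L(\beta_{xy})<2d+\delta.
\]
If $xy$ belongs to the tree, then $\beta_{xy}$ contracts along itself. Otherwise neither of $\tau_x,\tau_y$ contains the other, and $\beta_{xy}$ is simple. If $pxy$ is a triangle, then $\beta_{xy}$ is its boundary and contracts radially across it with length less than $3\delta$.

Let $xyz$ be a triangle with no vertex at $p$, and let $\lambda\geq2d+\delta$. Contractions of $\beta_{xz}$ and $\beta_{zy}$ of length less than $\lambda$ yield a \emph{composite} contraction of $\beta_{xy}$ of length less than $\lambda+2d+\delta$. Namely, push $xy$ across the triangle and pull $z$ along $\tau_z$ to reach $\beta_{xz}*\beta_{zy}$. Then contract the first factor to its terminal point, and finally contract the second.

Call an edge $xy$ not ending at $p$ \emph{bad} if $\beta_{xy}$ has no contraction of length less than $2d+\delta$. By Lemma \ref{lemma:descent}, the arc of a bad edge is homotopic to $\pm\gamma$ with length less than $2d+\delta$. Suppose bad edges exist. Then some triangle has exactly one bad side. For otherwise, passing from triangle to triangle across bad edges, we would find a simple closed curve that misses the tree and yet separates the two ends of an edge. This triangle has no vertex at $p$, so the arc of its bad side has a composite contraction of length less than $4d+2\delta$. Hence so does $\gamma$, and so does the arc of every bad edge. Thus all the $\beta_{xy}$ have contractions of length less than $\lambda$, where $\lambda=4d+2\delta$ in general and $\lambda=2d+\delta$ if $\gamma$ does not exist.

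It remains to find a sweepout of length less than $\lambda+2d+\delta$. Suppose there is none. A contraction selects a filling of its initial arc, namely the one that is carried to $\emptyset$. All contractions of $\beta_{xy}$ of length less than $\lambda+2d+\delta$ must select the same filling $D_{xy}=D_{yx}$, since two that disagreed would together form a sweepout. Put $D_{xy}=\emptyset$ for edges ending at $p$. The composite contraction, or the radial one if $p$ is a vertex of the triangle, shows that
\[
D_{xy}+D_{yz}+D_{zx}=xyz
\]
for every triangle $xyz$. Sum over all triangles. Each edge occurs twice, so we obtain $\emptyset=M$, which is absurd.
\end{proof}

\subsection{Counting Loops}\label{sec:counting}

A sweepout bounds the index from below, while a shortage of simple loops bounds it from above.

\begin{lemma}\label{lemma:lower}
If there is a sweepout of length less than $W$, then $\ind\Omega^W\geq2$ and $\ind\Omega^{2W}\geq3$ for all small $r$.
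\end{lemma}

\begin{proof}
Let the sweepout be $(\sigma_t,D_t)$, $0\leq t\leq1$. We may assume that every $\sigma_t$ ends at the same point $o$, so that $\sigma_0=\sigma_1=o$. The path $P(t)=(-\sigma_t,D_t)$, followed by $\iota P$, is an equivariant map of $S^1$ into the marked arcs. Consider the triangle of marked arcs
\[
(\sigma_s*-\sigma_t,\ D_s+D_t),\qquad0\leq s\leq t\leq1.
\]
Up to reparameterizing the arcs, its side $s=0$ is $P$ and its side $t=1$ is $\iota P$. Its third side consists of the arcs $\sigma_s*-\sigma_s$ with empty filling, which retract along themselves to constants. Once the constants are collapsed, our circle therefore bounds a disk. This disk and its image under $\iota$ form an equivariant map of $S^2$.

For small $r$ we have $L_r<W$ on the circle and $L_r<2W$ on the sphere. Both families lie in some $\Omega^b$, and $\Psi$ carries them equivariantly into $\Omega^W$ and $\Omega^{2W}$ respectively.
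\end{proof}

\begin{lemma}\label{lemma:upper}
If $M$ has exactly $n\leq1$ simple geodesic loops at $p$ of length at most $\Lambda$, then $\ind\Omega^\Lambda\leq n+1$ for all small $r$.
\end{lemma}

\begin{proof}
Fix $r$ as in Lemma \ref{lemma:chords}. The function $i(a)=\ind\Omega^a$ is non-decreasing. It equals $1$ for small $a$, since a short arc has exactly one filling of small area, and this gives an equivariant map to $S^0$.

Let $0<w\leq\Lambda$, and let $K$ be the set of marked simple chords with $L_r=w$. By Lemma \ref{lemma:chords}, $K$ is finite, and it is non-empty for at most $n$ values of $w$. Choose an invariant open neighbourhood $U$ of $K$ in $\Omega^{\Lambda+1}$ with $\ind\overline U\leq1$, taking $U=\emptyset$ if $K=\emptyset$.

For small $\eta>0$, the map $\Psi$ sends $\Sigma^{w+2\eta}\setminus U$ into $\Omega^{w-\eta}$. Otherwise, letting $\eta\to0$, compactness would give $\beta\in\Sigma^w\setminus U$ with $L_r(\Psi\beta)\geq w$. By Lemma \ref{lemma:birkhoff} this would be a chord of length $w$. Being a limit of simple arcs, it would lie in $K\subset U$. Theorem \ref{theorem:index} now gives
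\[
i(w+\eta)\leq\ind\Sigma^{w+2\eta}\leq i(w-\eta)+\ind\overline U.
\]
So $i$ is locally constant on $(0,\Lambda]$ except at no more than $n$ points, across each of which it rises by at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose there is no simple geodesic loop at $p$ of length at most $\Lambda=4d+\epsilon$. Lemma \ref{lemma:sweepout} gives a sweepout of length less than $\Lambda$. For small $r$ we then have $\ind\Omega^\Lambda\geq2$ by Lemma \ref{lemma:lower}, contrary to Lemma \ref{lemma:upper}. This gives the first loop.

Suppose it is the only one of length at most $\Lambda=12d+\epsilon$. Lemma \ref{lemma:sweepout} gives a sweepout of length less than $\Lambda/2$. For small $r$ we then have $\ind\Omega^\Lambda\geq3$, again contrary to Lemma \ref{lemma:upper}. This gives the second loop. A simple loop is determined by its image up to parameterization and direction, so the two images are different.
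\end{proof}

\end{document}
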